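\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\bf\Large Symmetric weighted odd-power variations of fractional Brownian motion: an elementary proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the non-central limit theorem of Nualart and Zeineddine for symmetric weighted odd-power variations of a fractional Brownian motion with Hurst parameter $H<1/2$. It rests on Gaussian integration by parts in finite dimensions and uses neither Wiener chaos nor Meyer's inequalities. For the power $2r-1$, the weight needs one continuous derivative instead of $2r-1$.
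\end{abstract}

\section{Introduction}

Consider a fractional Brownian motion (fBm) $X$ with Hurst parameter $H\in(0,1/2)$, that is, a continuous centered Gaussian process with covariance $\frac12(|s|^{2H}+|t|^{2H}-|t-s|^{2H})$. Its dyadic increments and midpoints are
\[
\Delta_{j,n}X=X_{(j+1)2^{-n}}-X_{j2^{-n}},\qquad
\beta_{j,n}=\tfrac12\big(X_{j2^{-n}}+X_{(j+1)2^{-n}}\big).
\]
Our aim is to prove the following theorem by elementary means.

\begin{theorem}\label{main}
Let $H<1/2$, let $r\geq1$ be an integer and let $f\in C^1(\R)$. As $n\to\infty$,
\[
\bigg(2^{-n/2}\sum_{j=0}^{\lfloor 2^nt\rfloor-1}f(\beta_{j,n})\big(2^{nH}\Delta_{j,n}X\big)^{2r-1}\bigg)_{t\geq0}
\overset{\rm Law}{\longrightarrow}
\bigg(\sigma_r\int_0^tf(X_s)\,dW_s\bigg)_{t\geq0}
\]
in the Skorohod space $D([0,\infty))$. Here $W$ is a standard Brownian motion independent of $X$, and
\begin{equation}\label{sigma}
\sigma_r^2=E[X_1^{4r-2}]+2\sum_{j=1}^\infty E\big[(X_1(X_{j+1}-X_j))^{2r-1}\big].
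\end{equation}
\end{theorem}

For $f\in C^{2r-1}(\R)$ this is the main theorem of Nualart and Zeineddine \cite[Theorem 1.1]{NZ}. The critical case $H=1/(4r-2)$ had been treated in \cite{BNN,HJN}, and weights evaluated at the left endpoint in \cite{NNT}. The proof in \cite{NZ} expands $x^{2r-1}$ in Hermite polynomials, turns each term into a sum of multiple Skorohod integrals, and bounds these by Meyer's inequalities. This is done once in $L^2$ to identify the limit and once in $L^p$ to obtain tightness, and the limit theorem for unweighted sums is taken as known. Other approaches to weighted sums use a rough path expansion of the weight \cite{LT} or Malliavin derivatives of high order \cite{AN}.

\medskip
Two observations make these tools unnecessary. First, whatever the value of $r$, one can write $x^{2r-1}=xg(x)-g'(x)$ with a polynomial $g$. Because the weight is symmetric, the one integration by parts that this formula allows is enough. Second, the resulting $L^2$ bound for the error made by freezing the weight on an interval of length $\varepsilon$ is of order $\varepsilon^{1/2+\gamma}$, with $\gamma>0$. Since the exponent exceeds $1/2$, the bound that identifies the limit also controls the oscillations of the paths. No moment of a weighted sum beyond the second is needed.

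We keep from \cite{NZ,HJN} the localization of $f$ and the use of big and small blocks (see also \cite{CNP}). The equation for $g$ is Stein's equation. The corresponding shift of Hermite coefficients is used for unweighted sums in \cite{NN}, together with Meyer's inequalities, and a weighted quadratic variation is split into a first-order divergence and a remainder in \cite{NY}. The unweighted limit theorem, which goes back to Breuer and Major \cite{BM}, is also proved below. For that we follow the argument of Nualart and Ortiz-Latorre \cite{NO}, based on characteristic functions and the ergodic theorem, but without projecting on Wiener chaoses.

\medskip
The gain in regularity carries over to trapezoidal weights. The next statement is \cite[Proposition 1.2]{NZ}, where the condition was $M>2r-2+\frac1{2H}$.

\begin{prop}\label{trap}
If $f\in C^M(\R)$ for an integer $M>\frac1{2H}$, then Theorem \ref{main} remains true when $f(\beta_{j,n})$ is replaced by $\frac12\big(f(X_{j2^{-n}})+f(X_{(j+1)2^{-n}})\big)$.
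\end{prop}

Section 2 contains the Gaussian identities and three preliminary lemmas. Theorem \ref{main} is proved in Section 3, and Proposition \ref{trap} is deduced from it in Section 4.

\section{Elements of Gaussian calculus}

We may assume that $X$ is indexed by $\R$. Put $\xi_j=2^{nH}\Delta_{j,n}X$. Then $(\xi_j)_{j\in\Z}$ is a stationary Gaussian sequence with unit variance, and its law does not depend on $n$. We write $\rho(p)=E[\xi_0\xi_p]$.

Let $\mathcal S$ be the class of random variables $U=\phi(X_{t_1},\dots,X_{t_d})$, where $\phi$ is $C^1$ and both $\phi$ and $\nabla\phi$ grow at most polynomially. For such $U$, set
\[
D_jU=\sum_{q=1}^d\partial_q\phi(X_{t_1},\dots,X_{t_d})\,E[X_{t_q}\xi_j],
\qquad \delta_jU=\xi_jU-D_jU.
\]
Thus $D_j$ is a derivative in a fixed direction, and $D_j\xi_l=\rho(l-j)$. The Gaussian integration by parts formula reads $E[\xi_jU]=E[D_jU]$. Applied to a product, it gives
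\begin{equation}\label{dual}
E[V\delta_jU]=E[UD_jV],\qquad U,V\in\mathcal S.
\end{equation}
We also need the finite-dimensional form of the Skorohod isometry (see \cite[Section 1.3]{N}):
\begin{equation}\label{iso}
E[\delta_jU\,\delta_lV]=\rho(l-j)E[UV]+E[D_lU\,D_jV],\qquad U,V\in\mathcal S.
\end{equation}
To check it, suppose first that the functions defining $U$ and $V$ are smooth, with all derivatives of polynomial growth. Then $D_j\delta_lV=\rho(l-j)V+\delta_lD_jV$, and two applications of \eqref{dual} give \eqref{iso}. The general case follows by mollification and dominated convergence, since only first derivatives appear in \eqref{iso}.

Let $h(x)=x^{2r-1}$. Define polynomials by $g_1=1$ and $g_q(x)=x^{2q-2}+(2q-2)g_{q-1}(x)$, and put $g=g_r$. By induction, $h(x)=xg(x)-g'(x)$. In other words $h(\xi_j)=\delta_j(g(\xi_j))$, so that
\begin{equation}\label{stein}
E[h(\xi_j)V]=E[g(\xi_j)D_jV],\qquad V\in\mathcal S.
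\end{equation}

\subsection{Preliminary results}

From now on $T\geq1$ is a fixed integer, $J_n=\{0,\dots,2^nT-1\}$, and
\[
\gamma=H(1-2H),\qquad\text{so that}\quad 0<\gamma\leq\min(H,1/8).
\]
Constants denoted by $C$ depend only on $H$, $r$, $T$ and $f$.

\begin{lemma}\label{cov}
We have $\sum_{p\in\Z}|\rho(p)|=2$. Moreover, for every $s\in[0,T]\cap2^{-n}\Z$,
\begin{equation}\label{covest}
\sum_{j\in J_n}\big(E[X_s\xi_j]\big)^2\leq C2^{-2\gamma n}
\qquad\text{and}\qquad
\sum_{j\in J_n}\big(E[\beta_{j,n}\xi_j]\big)^2\leq C2^{-2\gamma n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_p=\frac12(|p+1|^{2H}-|p|^{2H})$, and note that $c_{-1-p}=-c_p$. The covariance of $X$ gives
\[
\rho(p)=c_p-c_{p-1},\qquad
E[X_{q2^{-n}}\xi_j]=2^{-nH}(c_j-c_{j-q}),\qquad
E[\beta_{j,n}\xi_j]=2^{-nH}c_j.
\]
As $2H<1$, the sequence $(c_p)_{p\geq0}$ decreases from $1/2$ to $0$, which proves the first claim. For $p\geq0$ we also have $c_p\leq\frac12(p+1)^{2H-1}$, because $p^{2H}\geq p(p+1)^{2H-1}$. Since $4H-2\leq4H^2-1$,
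\[
\sum_{p=-2^nT}^{2^nT-1}c_p^2\leq\sum_{p=1}^{2^nT}p^{4H^2-1}\leq C2^{4H^2n}.
\]
Multiplying by $2^{-2nH}$ yields \eqref{covest}.
\end{proof}

The second bound in \eqref{covest} is the only place where the symmetry of the weight is used. For the left endpoint, $c_j$ would be replaced by $c_j-\frac12$, which does not tend to zero.

\begin{lemma}\label{key}
For any finite set $J\subset\Z$ and any $F_j\in\mathcal S$, $j\in J$,
\[
\Big\|\sum_{j\in J}F_jh(\xi_j)\Big\|_2
\leq C\bigg(\sum_{j\in J}\Big(\|F_j\|_4^2+\sum_{l\in J}\|D_lF_j\|_4^2\Big)\bigg)^{1/2}
+C\sum_{j\in J}\|D_jF_j\|_4.
\]
\end{lemma}

\begin{proof}
With $U_j=F_jg(\xi_j)$, the product rule gives
\[
F_jh(\xi_j)=\delta_jU_j+g(\xi_j)D_jF_j.
\]
The last term has $L^2$ norm at most $C\|D_jF_j\|_4$. By \eqref{iso}, the inequality $|ab|\leq\frac12(a^2+b^2)$ and $\sum_p|\rho(p)|=2$,
\[
\Big\|\sum_{j\in J}\delta_jU_j\Big\|_2^2\leq2\sum_{j\in J}\|U_j\|_2^2+\sum_{j,l\in J}\|D_lU_j\|_2^2.
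\]
It remains to insert $D_lU_j=\rho(j-l)g'(\xi_j)F_j+g(\xi_j)D_lF_j$ and to use H\"older's inequality and $\sum_p\rho(p)^2\leq2$.
\end{proof}

For $m\leq n$ we cut $J_n$ into blocks $I_k$ and consider the unweighted block sums:
\[
I_k=\{k2^{n-m},\dots,(k+1)2^{n-m}-1\},\qquad
V_k^{n,m}=2^{-n/2}\sum_{j\in I_k}h(\xi_j),\qquad 0\leq k<2^mT.
\]

\begin{lemma}\label{clt}
{\rm(i)} We have $E[(V_k^{n,m})^4]\leq C2^{-2m}$.

\noindent{\rm(ii)} For fixed $m$, as $n\to\infty$,
\[
\big(X_{k2^{-m}},V_k^{n,m}\big)_{0\leq k<2^mT}\overset{\rm Law}{\longrightarrow}
\big(X_{k2^{-m}},\sigma_r\Delta_{k,m}W\big)_{0\leq k<2^mT}.
\]
\end{lemma}

\begin{proof}
Given real numbers $a_k$, let $\alpha=2^{-m}\sum_ka_k^2$. Put $b_j=a_k$ for $j\in I_k$, and $b_j=0$ for $j\notin J_n$. Define
\[
S=\sum_ka_kV_k^{n,m}=2^{-n/2}\sum_jb_jh(\xi_j),\qquad
\Gamma=2^{-n/2}\sum_jb_jg(\xi_j)D_jS.
\]
Then
\[
\Gamma=\sum_{p\in\Z}\rho(p)A_p,\qquad\text{where}\quad
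A_p=2^{-n}\sum_jb_jb_{j+p}\,g(\xi_j)h'(\xi_{j+p}),
\]
and $\|A_p\|_2\leq C2^{-n}\sum_jb_j^2=C\alpha$. Hence $\|\Gamma\|_2\leq C\alpha$. By \eqref{stein},
\[
E[S^4]=3E[S^2\Gamma]\leq C\alpha\,E[S^4]^{1/2},
\]
and (i) is the case $S=V_k^{n,m}$.

For (ii), we first find the limit of $\Gamma$. A stationary Gaussian sequence whose correlations tend to zero is ergodic \cite[Chapter 14]{CFS}. For fixed $p$, we have $b_jb_{j+p}=a_k^2$ for all but at most $|p|$ indices $j\in I_k$. So stationarity and the $L^1$ ergodic theorem, applied on each block, give $A_p\to\alpha E[g(\xi_0)h'(\xi_p)]$ in $L^1$. By dominated convergence in $p$, followed by \eqref{stein} and \eqref{sigma},
\[
\Gamma\overset{L^1}{\longrightarrow}\alpha\sum_{p\in\Z}\rho(p)E[g(\xi_0)h'(\xi_p)]
=\alpha\sum_{p\in\Z}E[h(\xi_0)h(\xi_p)]=\alpha\sigma_r^2.
\]
Now fix a linear combination $G$ of the variables $X_{k2^{-m}}$, and let $\psi_n(\lambda)=E[e^{i(\lambda S+G)}]$. Using \eqref{stein} again,
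\[
\psi_n'(\lambda)=-\lambda E\big[\Gamma e^{i(\lambda S+G)}\big]
-2^{-n/2}\sum_{j\in J_n}b_jE[G\xi_j]\,E\big[g(\xi_j)e^{i(\lambda S+G)}\big].
\]
The last term is $O(2^{-\gamma n})$ uniformly in $\lambda$, by the Cauchy--Schwarz inequality and \eqref{covest}. Thus the derivative of $e^{\alpha\sigma_r^2\lambda^2/2}\psi_n(\lambda)$ tends to zero uniformly on $[0,1]$. It follows that $\psi_n(1)\to e^{-\alpha\sigma_r^2/2}E[e^{iG}]$, which is (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

Write
\[
\Phi_n(t)=2^{-n/2}\sum_{j=0}^{\lfloor2^nt\rfloor-1}f(\beta_{j,n})h(\xi_j),\qquad
Z_t=\sigma_r\int_0^tf(X_s)\,dW_s,\qquad
[t]_m=2^{-m}\lfloor2^mt\rfloor.
\]
Since $Z$ is continuous, it is enough to prove convergence in $D([0,T])$ for each integer $T$. We use the standard approximation theorem \cite[Theorem 3.2]{B}: in a separable metric space, $Y_n\to Y$ in law provided that there are random elements $Y_{n,m}$ and $Y^{(m)}$ such that $Y_{n,m}\to Y^{(m)}$ in law for each $m$, $Y^{(m)}\to Y$ in law, and $\lim_m\limsup_nP(d(Y_n,Y_{n,m})\geq\varepsilon)=0$ for all $\varepsilon>0$.

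For compactly supported $f$ we shall establish two statements.

\medskip\noindent
{\bf (A)} {\it Convergence at dyadic times:} for any dyadic rationals $t_1,\dots,t_d\in[0,T]$,
\[
(\Phi_n(t_1),\dots,\Phi_n(t_d))\overset{\rm Law}{\longrightarrow}(Z_{t_1},\dots,Z_{t_d}).
\]
{\bf (B)} {\it Control of the oscillations:} for all $m\leq n$,
\[
E\Big[\sup_{0\leq t\leq T}|\Phi_n(t)-\Phi_n([t]_m)|\Big]\leq C2^{-\gamma m}.
\]

\subsubsection*{Step 1: Reduction to (A) and (B)}

Suppose that $f$ has compact support. By (A), the step process $\Phi_n([\,\cdot\,]_m)$ converges in law in $D([0,T])$ to $Z_{[\,\cdot\,]_m}$. As $m\to\infty$, the latter converges uniformly to $Z$. The Skorohod distance is at most the uniform distance, so (B) and the approximation theorem give $\Phi_n\to Z$ in law.

For general $f$, choose a compactly supported $C^1$ function equal to $f$ on $[-L,L]$. On the event $\{\sup_{[0,T]}|X|\leq L\}$, replacing $f$ by this function changes neither $\Phi_n$ nor $Z$ on $[0,T]$. This event does not depend on $n$, and its probability tends to $1$ as $L\to\infty$. The general case follows, and we assume from now on that $f$ has compact support.

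\subsubsection*{Step 2: Freezing the weight}

For $m\leq n$ and $j\in I_k$, let $F_j=f(\beta_{j,n})-f(X_{k2^{-m}})$. Then
\begin{equation}\label{dec}
\Phi_n((k+1)2^{-m})-\Phi_n(k2^{-m})=f(X_{k2^{-m}})V_k^{n,m}+R_k^{n,m},
\end{equation}
where $R_k^{n,m}=2^{-n/2}\sum_{j\in I_k}F_jh(\xi_j)$. We claim that, for every $K\subset\{0,\dots,2^mT-1\}$,
\begin{equation}\label{freeze}
\Big\|\sum_{k\in K}R_k^{n,m}\Big\|_2\leq C2^{-m/2}\Big(|K|^{1/2}\,2^{-\gamma m}+|K|\,2^{-\gamma n}\Big).
\end{equation}
Indeed, $f'$ is bounded, so for $j\in I_k$ we have
\[
\|F_j\|_4\leq C2^{-mH},\qquad
|D_lF_j|\leq C\big(|E[\beta_{j,n}\xi_l]|+|E[X_{k2^{-m}}\xi_l]|\big).
\]
The first bound in \eqref{covest}, at the times $j2^{-n}$, $(j+1)2^{-n}$ and $k2^{-m}$, gives
\[
\|F_j\|_4^2+\sum_{l\in J_n}\|D_lF_j\|_4^2\leq C\big(2^{-2mH}+2^{-2\gamma n}\big)\leq C2^{-2\gamma m}.
\]
Both bounds in \eqref{covest}, together with the Cauchy--Schwarz inequality, give
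\[
\sum_{j\in I_k}\|D_jF_j\|_4\leq C2^{(n-m)/2}\,2^{-\gamma n}.
\]
Now \eqref{freeze} follows from Lemma \ref{key} applied to $J=\bigcup_{k\in K}I_k$, which has $|K|2^{n-m}$ elements.

\subsubsection*{Step 3: Proof of (A)}

Take $m$ so large that $t_1,\dots,t_d$ are multiples of $2^{-m}$. If $t$ is one of these times, \eqref{dec} gives
\[
\Phi_n(t)=\sum_{0\leq k<2^mt}f(X_{k2^{-m}})V_k^{n,m}+\sum_{0\leq k<2^mt}R_k^{n,m}.
\]
By Lemma \ref{clt}(ii), as $n\to\infty$ the first sum converges in law, jointly for the $d$ values of $t$, to $\sigma_r\sum_{0\leq k<2^mt}f(X_{k2^{-m}})\Delta_{k,m}W$. This Riemann sum tends to $Z_t$ in $L^2$ as $m\to\infty$. By \eqref{freeze}, the second sum satisfies
\[
\limsup_{n\to\infty}\Big\|\sum_{0\leq k<2^mt}R_k^{n,m}\Big\|_2\leq C2^{-\gamma m}.
\]
The approximation theorem yields (A).

\subsubsection*{Step 4: Proof of (B)}

We use Kolmogorov's chaining argument. Let $M_{n,m}$ be the largest absolute value of the increments \eqref{dec} over $0\leq k<2^mT$. For a single block, \eqref{freeze} says that $E[(R_k^{n,m})^2]\leq C2^{-m(1+2\gamma)}$. Together with Lemma \ref{clt}(i), this gives
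\begin{align*}
E[M_{n,m}]&\leq\|f\|_\infty\Big(\sum_kE[(V_k^{n,m})^4]\Big)^{1/4}+\Big(\sum_kE[(R_k^{n,m})^2]\Big)^{1/2}\\
&\leq C\big(2^{-m/4}+2^{-\gamma m}\big)\leq C2^{-\gamma m}.
\end{align*}
We have $\Phi_n(t)=\Phi_n([t]_n)$, and $[t]_\ell-[t]_{\ell-1}$ equals $0$ or $2^{-\ell}$. Therefore
\[
\sup_{0\leq t\leq T}|\Phi_n(t)-\Phi_n([t]_m)|\leq\sum_{\ell=m+1}^nM_{n,\ell}.
\]
Taking expectations proves (B), and with it Theorem \ref{main}. \qed

\section{Application to trapezoidal weights}

\begin{proof}[Proof of Proposition \ref{trap}]
We argue as in \cite[Section 4.1]{NZ}. By the localization of Step 1, we may take $f$ with compact support. Taylor's formula at the midpoint gives
\[
\frac{f(x)+f(y)}2=\sum_{0\leq2k<M}\frac{(y-x)^{2k}}{4^k(2k)!}\,f^{(2k)}\Big(\frac{x+y}2\Big)+O(|y-x|^M).
\]
Insert this in the trapezoidal sum. The term $k=0$ produces $\Phi_n$. A term with $k\geq1$ produces a constant times $2^{-2knH}$ times the process of Theorem \ref{main} with weight $f^{(2k)}\in C^1(\R)$ and with $r+k$ in place of $r$. It therefore tends to zero in probability, uniformly on $[0,T]$. Finally, the supremum over $[0,T]$ of the contribution of the remainder has expectation $O(2^{n/2-nHM})$, which tends to zero because $HM>1/2$.
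\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S. Aida and N. Naganuma. H\"older estimates and weak convergences of certain weighted sum processes. arXiv:2408.05255.

\bibitem{B} P. Billingsley. {\it Convergence of Probability Measures}, 2nd edition. Wiley, 1999.

\bibitem{BNN} G. Binotto, I. Nourdin and D. Nualart. Weak symmetric integrals with respect to the fractional Brownian motion. {\it Ann. Probab.} {\bf 46} (2018), 2243--2267.

\bibitem{BM} P. Breuer and P. Major. Central limit theorems for non-linear functionals of Gaussian fields. {\it J. Multivariate Anal.} {\bf 13} (1983), 425--441.

\bibitem{CNP} J. M. Corcuera, D. Nualart and M. Podolskij. Asymptotics of weighted random sums. arXiv:1402.1414.

\bibitem{CFS} I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai. {\it Ergodic Theory}. Springer, 1982.

\bibitem{HJN} D. Harnett, A. Jaramillo and D. Nualart. Symmetric stochastic integrals with respect to a class of self-similar Gaussian processes. arXiv:1706.03890.

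\bibitem{LT} Y. Liu and S. Tindel. Discrete rough paths and limit theorems. arXiv:1707.01783.

\bibitem{NN} I. Nourdin and D. Nualart. The functional Breuer--Major theorem. arXiv:1808.02378.

\bibitem{NNT} I. Nourdin, D. Nualart and C. A. Tudor. Central and non-central limit theorems for weighted power variations of fractional Brownian motion. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 46} (2010), 1055--1079.

\bibitem{N} D. Nualart. {\it The Malliavin Calculus and Related Topics}, 2nd edition. Springer, 2006.

\bibitem{NO} D. Nualart and S. Ortiz-Latorre. Central limit theorems for multiple stochastic integrals and Malliavin calculus. {\it Stochastic Process. Appl.} {\bf 118} (2008), 614--628.

\bibitem{NY} D. Nualart and N. Yoshida. Asymptotic expansion of Skorohod integrals. arXiv:1801.00120.

\bibitem{NZ} D. Nualart and R. Zeineddine. Symmetric weighted odd-power variations of fractional Brownian motion and applications. arXiv:1711.04085.

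\end{thebibliography}

\end{document}
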